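\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title{A critical variety for every Dynkin type and every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flag variety of a simple group is critical modulo $p$ if its Chow motive
modulo $p$ determines the motives of all flag varieties of the group.
De Clercq, Qu\'eguiner-Mathieu and Zhykhovich found critical varieties
modulo $2$ for classical groups in characteristic not $2$. Over such
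fields, we prove that every absolutely simple group has a variety which is
critical modulo all primes: the one attached to the highest short root.
For exceptional groups, including trialitarian ones, the result holds in
every characteristic. The main tool is a descent theorem for motivic
summands which allows upper motives to decompose over the larger field.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an absolutely almost simple group over a field $F$, with Dynkin
diagram $\Delta$ numbered as in Bourbaki. If $\Xi\subset\Delta$ is stable
under the $*$-action of the Galois group, $X_\Xi(G)$ denotes the variety of
parabolic subgroups of type $\Xi$. Borel subgroups have type $\Delta$.
If $\Xi$ is not stable, we form $X_\Xi(G)$ over the field of definition of
$\Xi$ and view it as an $F$-variety. Motives are Chow motives with
coefficients in $\F_p$.

Let $G$ and $G'$ be inner forms of the same quasi-split group. They are
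\emph{motivic equivalent modulo $p$} \cite{DC} if there is a
Galois-equivariant isomorphism $f$ of their Dynkin diagrams such that
\[
M(X_\Xi(G))\simeq M(X_{f(\Xi)}(G'))
\]
for all $\Xi$. The variety $X_\Xi(G)$ is \emph{critical modulo $p$}
\cite{DQZ} if, for every $G'$, such an isomorphism for this one $\Xi$ and
some $f$ implies that $G$ and $G'$ are motivic equivalent modulo $p$.

\subsection*{Previous results}
De Clercq, Qu\'eguiner-Mathieu and Zhykhovich \cite{DQZ} proved that, in
characteristic not $2$, the following varieties are critical modulo $2$:
$X_{\{1,n\}}$ in type $A_n$, $X_{\{2\}}$ in type $C_n$, and $X_{\{1\}}$ in
type $B_n$ and in non-trialitarian type $D_n$. For exceptional groups they
treated the inner types with just two possible Tits $p$-indexes. These are
$G_2$ and ${}^1E_6$ at $p=2$, $F_4$ and $E_7$ at $p=3$, and $E_8$ at $p=5$.

De Clercq and Qu\'eguiner-Mathieu \cite{DQ} later classified motives of flag
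varieties of $p$-inner groups by their higher Tate traces, and reproved the
result in type $D_n$. That classification was extended in \cite{DKQ} to
all absolutely simple groups other than the trialitarian ones. Type $C$ is
studied further in \cite{BDQ}. To my knowledge, the existence of a critical
variety modulo $2$ was open for ${}^2E_6$, $E_7$, $E_8$ and trialitarian
$D_4$.

\subsection*{The result}
Let $\Theta\subset\Delta$ be the set of simple roots not orthogonal to the
highest short root. In simply laced types all roots count as short.
\[
\begin{array}{c|ccccccccc}
&A_n&B_n&C_n&D_n\ (n\geq4)&E_6&E_7&E_8&F_4&G_2\\ \hline
\Theta&\{1,n\}&\{1\}&\{2\}&\{2\}&\{2\}&\{1\}&\{8\}&\{4\}&\{1\}
\end{array}
\]
This set is stable under all diagram automorphisms.

\begin{thm}\label{main}
Let $G$ be an absolutely almost simple group over a field $F$, and let $p$
be a prime. If $p=\operatorname{char}F=2$, assume that $G$ is not of type
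${}^2A_n$, $C_n$ $(n\geq3)$ or $D_n$ $(n\geq5)$. Then $X_\Theta(G)$ is
critical modulo $p$.
\end{thm}

Thus, over the fields considered in \cite{DQZ}, no restriction on the type
or on the prime remains. For exceptional groups there is no restriction on
the field either. We make no claim about the excluded classical cases in
characteristic $2$.

The substantial new cases are ${}^2E_6$, $E_7$, $E_8$, ${}^3D_4$ and
${}^6D_4$ at $p=2$. The criticality of $X_{\{2\}}$ in type $D_n$ is also
new. The other new exceptional cases follow from a count of roots. The
theorem of \cite{DQZ} is used only at $p=2$: it is quoted for ${}^2A_n$ and
$C_n$, and it provides the last step for $D_n$ with $n\geq5$.

The difficulty in types ${}^2E_6$, $E_7$ and $E_8$ is that there are two
incomparable minimal nonempty Tits $2$-indexes. The variety $X_\Theta$ has
no points in one of them, so one cannot tell this index from the
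anisotropic one by counting Tate summands. We overcome this with an
isotropy criterion, Theorem~\ref{criterion}. Its proof extends Karpenko's
going-down argument (\cite{K4}, see also \cite{DC2}). That argument needs
an upper motive to stay indecomposable, or at least to keep its dimension,
over a larger field. We show that in our situation the dimension can only
drop by a large amount, so that rough estimates suffice to exclude a drop.

\section{Upper motives and Tate traces}

We write $T(i)$ for the Tate motives and $\Ch$ for Chow groups modulo $p$,
so that $\Hom(T(i),M(X))=\Ch_i(X)$. A smooth projective variety is
\emph{isotropic} if it has a zero-cycle of degree prime to $p$. An
irreducible $Y$ \emph{dominates} $Z$ if $Z_{F(Y)}$ is isotropic.
Equivalently, $Z$ is isotropic over every extension over which $Y$ is.
Mutual domination is written $Y\approx Z$. A member $Y$ of a family is
\emph{minimal} if every member that it dominates is equivalent to it.

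Let $\delta(G_K)$ be the set of circled vertices in the Tits index of $G$
over a $p$-special closure of $K$. For stable $\Xi$, the variety
$X_\Xi(G)_K$ is isotropic if and only if $\Xi\subset\delta(G_K)$.

A semisimple $F$-group $H$ is \emph{$p$-inner} if it becomes of inner type
over a Galois extension $L/F$ of $p$-power degree. We call an $F$-variety
\emph{admissible} if it is a projective homogeneous variety under $H_K$,
viewed over $F$, for some such $H$, $L$ and some $F\subset K\subset L$.
For admissible $Y$, the \emph{upper motive} $U(Y)$ is the indecomposable
summand of $M(Y)$ on which the structure morphism
$\varepsilon\colon M(Y)\to T$ is nonzero. We use the following results of
Karpenko \cite{K2,K3}.

\begin{itemize}
\item[(M1)] The motive of an admissible variety is a finite sum of motives
$U(Y)(i)$ with $Y$ admissible and $i\geq0$, and the Krull--Schmidt theorem
holds. For a flag variety of $H$, the $Y$ can be taken homogeneous under
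the groups $H_K$ above. For such $Y$, the motive $U(Y)$ is the
corestriction of the upper motive of $Y$ over $K$.
\item[(M2)] $\Hom(U(Y),T)=\F_p\varepsilon$. An endomorphism $\alpha$ of
$U(Y)$ is invertible if $\varepsilon\alpha\neq0$, and nilpotent otherwise.
We have $U(Y)\simeq U(Z)$ if and only if $Y\approx Z$. Each of $U(Y)_K$
and $M(Y)_K$ has a Tate summand if and only if $Y_K$ is isotropic.
\end{itemize}

Let $\cC_F$ be the category of finite sums of shifts of upper motives of
admissible varieties. By (M1), these categories are closed under summands,
duals, tensor products and scalar extension. For $M\in\cC_F$ and an
extension $K/F$, put
\[
\Phi_K(M)_j=\Hom(T(j),M_K)\big/
\{a:\ ba=0\text{ for all }b\colon M_K\to T(j)\},
\]
and $\tau_K(M)=\sum_j\dim\Phi_K(M)_j\,t^j$. The polynomial $\tau_K(M)$
counts the Tate summands of $M_K$. We abbreviate $\tau_K(M(X))$ to
$\tau_K(X)$, and likewise for $\Phi_K$. The main theorem of \cite{DQ} is:

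\begin{itemize}
\item[(M3)] Two objects of $\cC_F$ are isomorphic if they have the same
$\tau_K$ for every $K/F$.
\end{itemize}

The additive functor $\Phi_K$ commutes with duals. It commutes with tensor
products, because a product with an anisotropic variety is anisotropic.
It is unchanged by an extension of $K$ that keeps anisotropic varieties
anisotropic. Examples are a $p$-special closure of $K$, and $K(X)$ for $X$
geometrically irreducible and isotropic over $K$.

\begin{lem}\label{cells}
Let $G$ be $p$-inner over $K$, with Weyl group $W$. Let $\Xi$ be stable,
and put $I=\Delta\setminus\delta(G_K)$ and
$\omega=\sum_{i\in\Xi}\omega_i$. Then $\Phi_K(X_\Xi)$ has a basis given by
the Schubert classes of those weights $w\omega$ that are $*$-invariant and
orthogonal to $I$. The degree of such a class is the length of the shortest
possible $w$.
\end{lem}

\begin{proof}
First let $K$ be $p$-special. By \cite{CGM,Bro}, $M(X_\Xi)$ is a sum of
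shifted motives of homogeneous varieties under the anisotropic kernel,
indexed by the $*$-orbits on $W_I\backslash W\omega$. Such a variety has a
rational point only when it is $\Spec K$, that is, when the orbit comes
from a single weight fixed by $W_I$ and by the $*$-action. This gives the
dimension.

For such a weight, the Schubert cell and the opposite cell are orbits of a
minimal parabolic $K$-subgroup and of its opposite. Their closures are
defined over $K$ and give dual families of classes. So the stated classes
are independent in $\Phi_K$. For general $K$, these classes are Galois
invariant and are defined over an extension of degree prime to $p$. By
transfer they are defined over $K$.
\end{proof}

When $\omega$ is a multiple of the highest short root, this gives
\begin{equation}\label{count}
\tau_K(X_\Theta)(1)=
\#\{\text{$*$-invariant short roots orthogonal to }I\}.
\end{equation}

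\section{Morphisms from and to an upper motive}

Fix an admissible $Y$, and put $V=U(Y)$ and $\Phi=\Phi_{F(Y)}$. Let
$m=m(Y)$ be the largest $i$ such that $T(i)$ occurs in $V$ over an algebraic
closure. Then $m(Y)\leq\dim Y$, and $m(Y_K)\leq m(Y)$ if $Y_K$ is
irreducible. For $M\in\cC_F$, let $R(M)\subset\Phi(M)$ be the space of
\emph{$F$-rational} elements, that is, the image of
$\bigoplus_j\Hom(T(j),M)$.

We will often use the following consequence of (M2):
\begin{equation}\label{dich}
\text{if $Z$ dominates $Y$, then $U(Z)\simeq V$ or $\Phi(U(Z))=0$.}
\end{equation}
The next lemma is an elementary substitute, valid for every $Y$, for the
Hopf-theoretic viewpoint of \cite{PS}. Part (a) is due to Karpenko.

\begin{lem}\label{free}
\begin{itemize}
\item[(a)] $V^\vee\simeq V(-m)$.
\item[(b)] $R(V)$ is a line in degree $m$. If $Y$ is anisotropic, then
$\dim\Phi(V)\geq2$.
\item[(c)] There is $\eta\in\Phi(V)_0$ with the following property. For all
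$M\in\cC_F$ and all $j$, the map
\[
\Hom(V(j),M)\to\Phi(M)_j,\qquad\alpha\mapsto\Phi(\alpha)\eta,
\]
is surjective, and $\Phi(\alpha)\eta=0$ implies $\Phi(\alpha)=0$.
\item[(d)] There is a linear form $\eta^*$ on $\Phi(V)_m$ with the dual
property: the map
\[
\Hom(M,V(j))\to(\Phi(M)_{j+m})^*,\qquad\beta\mapsto\eta^*\Phi(\beta),
\]
is surjective, and $\eta^*\Phi(\beta)=0$ implies $\Phi(\beta)=0$. In
particular, if $\Phi(\beta)\neq0$, then $\Phi(\beta)$ is nonzero in degree
$j+m$.
\end{itemize}
\end{lem}

\begin{proof}
The motive $V^\vee$ is a shift of some $U(Z)$, and it has Tate summands
over the same fields as $V$. So $Z\approx Y$, and comparing degrees gives
(a). Hence (d) follows from (c) by duality.

Since $\Ch^0(Y)=\F_p$, all summands of $M(Y)$ other than $V$ have positive
shift. So $\Phi(Y)_0=\Phi(V)_0$. Let $\eta$ be the class of the generic
point of $Y$. Every cycle over $F(Y)$ spreads out to a correspondence from
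$Y$. This proves the surjectivity in (c).

For (b), let $u\colon V\to T(j)$ satisfy $\Phi(u)\neq0$. By the
surjectivity just proved, there is $\alpha\colon V(j)\to V$ with
$u\alpha\neq0$. Using the diagonal of $Y$, form
\[
\tilde u\colon V\to M(Y)\to M(Y)\otimes M(Y)\to V\otimes V
\xrightarrow{u\otimes1}V(j).
\]
Then $\varepsilon\tilde u=u$, so $\tilde u\alpha$ is invertible by (M2).
Thus $V(j)$ is a summand of $V$. It follows that $j=0$ and
$u\in\F_p\varepsilon$. Since $\varepsilon(\eta)=1$, the space $R(V^\vee)$
is a line in degree $0$. By (a), $R(V)$ is a line in degree $m$. If $Y$ is
anisotropic, then $\varepsilon$ vanishes on $R(V)$, so $\eta\notin R(V)$.

It remains to prove the second assertion of (c). The image of
$\bigoplus_j\Hom(V(j),M)$ in $\Hom(\Phi(V),\Phi(M))=\Phi(V^\vee\otimes M)$
is $R(V^\vee\otimes M)$. If $U(Z)(i)$ is a summand of $V^\vee\otimes M$,
then $Z$ dominates $Y$. By \eqref{dich}, $V^\vee\otimes M$ is a sum of
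shifts of $V$ and of motives killed by $\Phi$. Taking dimensions shows that
there are $\dim\Phi(M)$ shifts of $V$. By (b),
$\dim R(V^\vee\otimes M)=\dim\Phi(M)$. Evaluation at $\eta$ is a surjection
between these two spaces, so it is injective.
\end{proof}

\section{An isotropy criterion}

\begin{thm}\label{criterion}
Let $p=2$. Let $X$ be a geometrically irreducible admissible variety of
even dimension $d>0$, let $E=F(X)$, and let $N\in\cC_F$. Assume:
\begin{itemize}
\item[(i)] for every $K/F$, we have $\tau_K(X)=1+t^d+\tau_K(N)$ if $X_K$ is
isotropic, and $\tau_K(N)=0$ otherwise;
\item[(ii)] $\tau_E(N)=0$;
\item[(iii)] for every summand $U(Y)(i)$ of $N$,
\[
m(Y)<2m(Y_E)+g(Y),
\]
where $g(Y)$ is the smallest exponent occurring in $\tau_{F(Y)}(N)$.
\end{itemize}
Then $X$ is isotropic.
\end{thm}

By (i), the Tate summands of $N$ over an algebraic closure lie in degrees
$1,\dots,d-1$. In particular $g(Y)\geq1$, so the inequality in (iii) holds
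whenever $m(Y_E)=m(Y)$.

The theorem follows by applying Lemma~\ref{binary} to the projector
provided by the next proposition.

\begin{prop}\label{descent}
If \textup{(i)--(iii)} hold and $X$ is anisotropic, then
$U(X)_E\simeq T\oplus T(d)$.
\end{prop}

\begin{proof}
Write $M(X)=U\oplus M_1$ with $U=U(X)$. By (i) and (M3),
$M(X)_E\simeq T\oplus T(d)\oplus N_E$. By (ii) and Lemma~\ref{free}(b),
both Tate summands belong to $U_E$. Write $U_E=T\oplus T(d)\oplus U'$, and
suppose $U'\neq0$. Cancel the common indecomposable summands of $M_1$ and
$N$, leaving $M_0$ and $N_0$. Then
\begin{equation}\label{cancel}
U'\oplus(M_0)_E\simeq(N_0)_E .
\end{equation}

\emph{Step 1: choice of a summand.} Among the summands $U(Y)(i)$ of
$M_0\oplus N_0$, choose one with $Y$ minimal, and then with $i$ minimal for
this $U(Y)$. Put
\[
V=U(Y),\qquad V'=U(Y_E),\qquad m=m(Y),\qquad m'=m(Y_E).
\]
By (i) and (M2), $Y$ dominates $X$. Hence $\Phi=\Phi_{E(Y)}$ agrees with
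$\Phi_{F(Y)}$ on $\cC_F$. So Lemma~\ref{free} applies with the same functor
$\Phi$ to $V$ over $F$ and to $V'$ over $E$.

We disregard summands killed by $\Phi$. By minimality, $M_0$ and $N_0$ are
then sums of motives $V(k)$ with $k\geq i$. By \eqref{dich}, $V_E$ is the
sum of one copy of $V'$ and some motives $V'(k)$ with $k>0$. So, by
\eqref{cancel}, $U'$ is a sum of motives $V'(k)$ with $k\geq i$.

The motive $V(i)$ occurs in exactly one of $M_0$ and $N_0$. Counting copies
of $V'(i)$ in \eqref{cancel} shows that it occurs in $N_0$, and that
$V'(i)$ is a summand of $U'$. In particular $m<d$ and $i\geq g(Y)>0$, and
(iii) gives
\begin{equation}\label{ineq}
m<2m'+i .
\end{equation}

\emph{Step 2: we show $m=m'$.} Put $e=m-m'$. Let $v$ be the class of the
generic point of $X$. It spans $\Phi(U)_0$ and is $E$-rational. By
Lemma~\ref{free}(c) there is an $F$-morphism $s\colon V\to U$ with
$\Phi(s)\eta=v$.

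We claim that $\Phi(s)$ vanishes in every degree $j>e$. Let $\lambda$ be a
linear form on $\Phi(U)_j$. By Lemma~\ref{free}(d),
$\lambda=\eta^*\Phi(\beta)$ for some $\beta\colon U\to V(j-m)$. The element
$\Phi(\beta)v\in\Phi(V)_{m-j}$ is $E$-rational. By Step~1 and
Lemma~\ref{free}(b) over $E$, nonzero homogeneous $E$-rational elements of
$\Phi(V)$ have degree at least $m'$. As $m-j<m'$, we get
$\Phi(\beta s)\eta=0$. By Lemma~\ref{free}(c), $\Phi(\beta s)=0$. Hence
$\lambda\Phi(s)=0$, which proves the claim.

Next, $\Phi(s)$ is nonzero in degree $e$. Indeed, the summand $V'$ provides
a nonzero $E$-rational element $a\in\Phi(V)_{m'}$. Spreading it out over
$X$ gives an $F$-morphism $\gamma\colon U(m')\to V$ with $\Phi(\gamma)v=a$.
So $\Phi$ does not kill $\gamma\circ s(m')\colon V(m')\to V$. By
Lemma~\ref{free}(d), the induced map is nonzero in degree $m$. Thus
$\Phi(s)$ is nonzero in degree $m-m'$.

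Suppose $e>0$. Since $e<d$, we have $\Phi(U)_e=\Phi(U')_e$. So some
component $V_E\to V'(k)$ of $s_E$, with $k\geq i$, is not killed by $\Phi$.
By Lemma~\ref{free}(d) over $E$, it is nonzero in degree $k+m'$. The claim
now gives $i+m'\leq e=m-m'$, contradicting \eqref{ineq}. Hence $m=m'$.

\emph{Step 3: going down.} Since $m=m'$, the motive $V_E$ has no summand
$V'(k)$ with $k>0$. So $\Phi(V)=\Phi(V')$. Let $\iota\colon V'(i)\to U_E$
be the inclusion of the summand found in Step~1. Choose an $F$-morphism
$\alpha\colon V(i)\to U$ with $\Phi(\alpha)\eta=\Phi(\iota)\eta$. The
composite
\[
V'(i)\longrightarrow V(i)_E\xrightarrow{\ \alpha\ }U_E\longrightarrow V'(i)
\]
fixes $\eta$, so it is invertible by (M2). Therefore $\Phi(\alpha)$ is
injective.

By Lemma~\ref{free}(b),(d), there is an $F$-morphism
$\beta\colon U\to V(i)$ such that $\Phi(\beta\alpha)$ is nonzero on the
line $R(V(i))$. Every $F$-endomorphism of $V(i)$ preserves this line. So
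$\beta\alpha$ is not nilpotent, and is therefore invertible. Thus $V(i)$,
with $i>0$, is a summand of the indecomposable upper motive $U$. This is
impossible, so $U'=0$.
\end{proof}

The next lemma is a weak form of the theorems of Rost and Vishik on binary
motives; compare \cite[\S80]{EKM} and \cite{K4}. We give a proof valid in
all characteristics. The use of the Hilbert square follows Rost.

\begin{lem}\label{binary}
Let $p=2$, and let $X$ be an anisotropic, geometrically irreducible flag
variety of dimension $d>0$. Suppose that $\rho\in\Ch^d(X\times X)$ becomes
$1\times\mathrm{pt}+\mathrm{pt}\times1$ over an algebraic closure. Then $d$
is odd.
\end{lem}

\begin{proof}
All closed points of $X^k$ have even degree. So half the degree of the
zero-dimensional component defines a map $h\colon\Ch(X^k)\to\F_2$. It is
compatible with push-forward along projections to positive powers of $X$.

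Let $S$ be the total Steenrod operation; see \cite{EKM}, and \cite{Pr} in
characteristic $2$. It is a ring homomorphism commuting with pull-backs,
and $S^k$ is the square on $\Ch^k$. For a projection $q$ with fibre $X$ we
have $S(q_*x)=q_*(S(x)c)$, where $c=c(-T_X)$ is the total Chern class of
minus the tangent bundle.

Put $\pi=p_{13*}(p_{12}^*\rho\cdot p_{32}^*\rho)$. Over an algebraic
closure, an integral lift of $\pi$ has the form
$1\times\mathrm{pt}+\mathrm{pt}\times1+2z$. Hence $h(\pi^2)=1$. With
$a=p_{2*}S(\rho)\in\Ch(X)$, we obtain
\[
1=h(S(\pi))=h\bigl(p_{12}^*S(\rho)\cdot p_{32}^*S(\rho)\cdot p_2^*c\bigr)
=h(a^2c).
\]
Now $a=1+b$, where $b$ vanishes over an algebraic closure. An integral lift
of $b$ is therefore geometrically divisible by $2$, so $h(b^2c)=0$. Since
$a^2=1+b^2$, we get
\begin{equation}\label{rost}
\deg c_d(-T_X)\equiv2\pmod4 .
\end{equation}
All Chern numbers of $X$ are even, and they equal those of the complex flag
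variety $Z$ of the same type.

Let $B$ be the blow-up of $Z\times Z$ along the diagonal, with exceptional
divisor $D$. Let $q\colon B\to H$ be the quotient by the exchange
involution. Then $H$ is smooth, and $D=q^*\lambda$ for a divisor class
$\lambda$. Also $q^*K_H=K_1+K_2+(d-2)D$, where $K_1,K_2$ are the two
pull-backs of $K_Z$. Wu's formula gives
$\lambda^{2d}\equiv\mathrm{Sq}^2(\lambda^{2d-1})\equiv K_H\lambda^{2d-1}
\pmod2$. Pulling back to $B$ doubles degrees, so
\[
D^{2d}\equiv2K_1D^{2d-1}+(d-2)D^{2d}\pmod4 .
\]
Here $D^{2d}=\pm\deg c_d(-T_Z)$ and
$K_1D^{2d-1}=\pm\deg c_1(T_Z)c_{d-1}(-T_Z)$ are both even. If $d$ is even,
the right side is divisible by $4$. This contradicts \eqref{rost}.
\end{proof}

\section{Quadratic forms}

In this section $p=2$, and forms are nondegenerate of even dimension. We
write $i(q)$ for the Witt index of $q$. For an anisotropic form with
quadric $Q$, we put $i_1(q)=i(q_{F(Q)})$. The following lemma is due to
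Vishik \cite{V1}; here is a short proof in any characteristic.

\begin{lem}\label{quadric}
Let $Q$ be the quadric of an anisotropic form $q$ with $\dim q\geq4$. If
$U(Y)(k)$ is a summand of $M(Q)$, then $\dim\Phi_{F(Y)}(U(Y))=2$. Moreover,
$m(Q)=\dim Q-i_1(q)+1$.
\end{lem}

\begin{proof}
Put $\Phi=\Phi_{F(Y)}$ and $j=i(q_{F(Y)})$, so that $\dim\Phi(Q)=2j$. Let
$M$ be a summand of $M(Q)$. As $Q$ is anisotropic, $R(M)$ and $R(M^\vee)$
are orthogonal. So $\dim R(M)+\dim R(M^\vee)\leq\dim\Phi(M)$.

For $M=M(Q)$, the powers $0,\dots,j-1$ of the hyperplane class give $j$
independent elements in each of the two spaces, so equality holds. Both
sides are additive, so equality holds for every summand. The first
assertion now follows from Lemma~\ref{free}(a),(b).

Take $Y=Q$. By \eqref{dich}, the indecomposable summands of $M(Q)$ not
killed by $\Phi$ are shifts of $U(Q)$. The description of $R(M(Q)^\vee)$
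shows that the shifts are $0,\dots,j-1$. Hence $\dim Q=m(Q)+j-1$.
\end{proof}

\begin{prop}\label{forms}
Let $q,q'$ be forms of dimension $2n\geq8$ whose varieties of totally
isotropic planes have isomorphic motives. Then $i(q_K)=i(q'_K)$ for all
$K/F$.
\end{prop}

\begin{proof}
If the Witt index is $j$, then \eqref{count} counts the $2j(j-1)$ roots
$\pm e_a\pm e_b$ with $a<b\leq j$. So $\max(i(q_K),1)=\max(i(q'_K),1)$ for
all $K$. If the proposition fails, we may extend scalars and assume that
$q=\mathbb H\perp q_0$, with $q_0$ and $q'$ anisotropic.

Let $X$ and $Q_0$ be the quadrics of $q'$ and $q_0$. Put $d=2n-2$,
$E=F(X)$ and $N=M(Q_0)(1)$. Condition (i) of Theorem~\ref{criterion}
follows from the equality of maxima.

If (ii) failed, we would have $X\approx Q_0$, and hence
$i_1(q')=i_1(q_0)+1$. Lemma~\ref{quadric} would give $m(X)=m(Q_0)+1$,
although $U(X)\simeq U(Q_0)$. So (ii) holds.

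Let $U(Y)(k)$ be a summand of $N$. By (ii), $Y_E$ is anisotropic. By
Lemmas~\ref{free}(b) and~\ref{quadric}, the inclusion
$\Phi_{E(Y)}(U(Y_E))\subset\Phi_{E(Y)}(U(Y))$ is an equality. So
$m(Y_E)=m(Y)$, and (iii) holds. By Theorem~\ref{criterion} and Springer's
theorem, $q'$ is isotropic, a contradiction.
\end{proof}

\section{Exceptional types}

The table lists the possible sets $\delta$ for exceptional groups over a
$p$-special field \cite{T1,DG}. For all other pairs of an exceptional type
and a prime, $\delta=\Delta$. The numbers in brackets are the counts
\eqref{count}. The count is zero exactly when $\Theta\not\subset\delta$.
\[
\begin{array}{l|l|l}
(\text{type},p)&\Theta\not\subset\delta&\Theta\subset\delta\\ \hline
(G_2,2),\ (F_4,3)&\emptyset&\Delta\\
({}^3D_4,3),\ (E_8,5)&\emptyset&\Delta\\
({}^1E_6,2)&\{1,6\}&\Delta\\
(E_7,3)&\{7\}&\Delta\\
(F_4,2)&\emptyset&\{4\}\,[2],\ \Delta\,[24]\\
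({}^1E_6,3)&\emptyset&\{2,4\}\,[6],\ \Delta\,[72]\\
(E_8,3)&\emptyset&\{7,8\}\,[6],\ \Delta\,[240]\\ \hline
({}^2E_6,2)&\emptyset,\ \{1,6\}&\{2\}\,[2],\ \{1,2,6\}\,[4],\ \Delta\,[24]\\
(E_7,2)&\emptyset,\ \{6\}&\{1\}\,[2],\ \{1,6\}\,[4],\ \{1,6,7\}\,[6],\
\{1,3,4,6\}\,[24],\ \Delta\,[126]\\
(E_8,2)&\emptyset,\ \{1\}&\{8\}\,[2],\ \{1,8\}\,[4],\ \{1,6,7,8\}\,[24],\
\Delta\,[240]
\end{array}
\]

\begin{prop}\label{exc}
Let $G,G'$ be of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, or of type $D_4$
with $p$ odd. Identify their diagrams by any equivariant isomorphism. If
$M(X_\Theta(G))\simeq M(X_\Theta(G'))$, then $\delta(G_K)=\delta(G'_K)$ for
all $K/F$.
\end{prop}

\begin{proof}
By the table, the two sets can differ only in the last three rows. They are
then $\emptyset$ and $\Psi$, where $\Psi=\{1,6\},\{6\},\{1\}$ in types
${}^2E_6,E_7,E_8$ respectively. Lists of three values below are in this
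order. Extending scalars and exchanging the groups, we may assume that
$p=2$, that $F$ is $2$-special, that $\delta(G)=\Psi$, and that $G'$ is
anisotropic.

Put $X=X_\Psi(G')$ and $E=F(X)$. The dimension $d=24,42,78$ of $X$ is even.
Since $X_\Psi(G)$ has a rational point, we can write
\[
M(X_\Psi(G))=T\oplus T(d)\oplus N .
\]
We check the hypotheses of Theorem~\ref{criterion}. This will contradict
the anisotropy of $X$.

\emph{Step 1: condition (i).} If $\delta(G_K)=\delta(G'_K)$, then $X_K$ is
isotropic and Lemma~\ref{cells} gives the required equality. Otherwise
$X_K$ is anisotropic and $\delta(G_K)=\Psi$ is a single $*$-orbit. The
weights in Lemma~\ref{cells} then lie on a line, so there are only two, and
$\tau_K(N)=0$.

\emph{Step 2: a lower bound for $g$.} Let $Y$ be geometrically irreducible,
and put $I=\Delta\setminus\delta(G_{F(Y)})$. Write $\nu(J)$ for the number
of positive roots supported on $J\subset\Delta$. Then
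\begin{equation}\label{gap}
g(Y)\geq\nu(I\cup\Psi)-\nu(I).
\end{equation}
Indeed, over a $2$-special closure of $F(Y)$, the cells in
Lemma~\ref{cells} have rational points. So they are cells of the relative
Bruhat decomposition \cite[\S5]{BT}. The shortest representative of a
nontrivial cell inverts the simple relative root attached to $\Psi$. The
right side of \eqref{gap} is the total multiplicity of this relative root
and its double.

\emph{Step 3: the anisotropic kernel.} Consider the grading of the Lie
algebra of $G$ defined by $\Psi$. The anisotropic kernel has a factor of
type ${}^2D_4,{}^1D_5,{}^1D_7$, which acts on the part of degree $2$ by its
vector representation. This representation is thus defined over $F$. So the
factor is isogenous to $\mathrm{Spin}(q)$ for an anisotropic form $q$ of
dimension $r=8,10,14$. The discriminant of $q$ is nontrivial exactly when
$r=8$. Let $Q$ be its quadric. Then $Q\approx X_\Theta(G)$, and the table
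shows that for all $K/F$,
\begin{equation}\label{witt}
i(q_K)\in\{0,1,3,r/2\},\qquad i(q_K)=0\iff\delta(G_K)=\Psi .
\end{equation}

In type $E_7$ there is a second factor, of type $A_1$, given by a
quaternion division algebra $D$. The part of degree $1$ is the tensor
product of a half-spin representation and the standard representation of
$A_1$. Since it is defined over $F$, the Clifford invariant of $q$ is
$[D]$.

The number $i_1(q)-1$ is the remainder of $r-1$ modulo some power of $2$.
This is \cite{K1}, and \cite{Pr} in characteristic $2$. So $i_1(q)$ lies in
$\{1,2,4\}$, $\{1,2\}$, $\{1,2,6\}$ respectively. By \eqref{witt}, and by
the discriminant when $r=8$, we get $i_1(q)=1$. The algebra $D$ stays
division over $F(Q)$. Hence $\delta(G_{F(Q)})=\Psi\cup\Theta$, and
\eqref{gap} gives
\[
g(Q)\geq15-6=9,\qquad g(Q)\geq30-13=17,\qquad g(Q)\geq63-30=33
\]
in the three cases. By Lemma~\ref{quadric},
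\begin{equation}\label{first}
m(Q)=r-2<g(Q).
\end{equation}

\emph{Step 4: condition (ii).} By (i), $Q$ dominates $X$. If $q_E$ were
isotropic, we would have $U(X)\simeq U(Q)$. By Lemma~\ref{free}(b),
$t^{r-2}$ would then occur in $\tau_{F(Q)}(X)=1+t^d+\tau_{F(Q)}(N)$. This
contradicts \eqref{first}. So $q_E$ is anisotropic and $\delta(G_E)=\Psi$.
In type $E_7$, it follows that $D_E$ is division. The $*$-action is
unchanged over $E$, so $\tau_E(N)=0$ as in Step~1.

\emph{Step 5: condition (iii) for $E_7$ and $E_8$.} The inequality depends
only on the equivalence class of $Y$. Let $Y_2$ be the variety of totally
isotropic planes of $q$. Let $Y_{\max}$ be a component of its maximal
orthogonal Grassmannian. By (M1) and the table, $Y$ is equivalent to $Q$,
to $Y_2$, to $Y_{\max}$, or, in type $E_7$, to the conic of $D$. For $Q$ we
have \eqref{first}. For the conic, $m(Y)=m(Y_E)=1$.

Consider $Y_2$. Let $K$ be $F$ or $E$, and let $q_1$ be the anisotropic
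part of $q_{K(Q)}$. The argument of Step~3 applies over $K$, so
$\dim q_1=r-2$. The form $q_1$ is not similar to a Pfister form: it has
dimension $12$, or it has dimension $8$ and nontrivial Clifford invariant.
So it is not hyperbolic over its own function field \cite[\S23]{EKM}. By
\eqref{witt}, $i_1(q_1)=2$.

With $K=F$, we see that $i(q_{F(Y_2)})=3$. So $\delta(G_{F(Y_2)})$ is
$\{1,3,4,6\}$ in type $E_7$ and $\{1,6,7,8\}$ in type $E_8$. Then
\eqref{gap} gives $g(Y_2)\geq7-3=4$ and $g(Y_2)\geq20-12=8$ respectively.
With $K=E$, Lemma~\ref{quadric} applied to $q_1$ gives
$m((Y_2)_E)\geq m((Y_2)_{E(Q)})=r-5$. Therefore
\[
m(Y_2)\leq\dim Y_2=2r-7<2(r-5)+4\leq2m((Y_2)_E)+g(Y_2).
\]

Consider $Y_{\max}$, and write $r=2n+2$, so that $n=4$ or $6$. We use
Vishik's $J$-invariant (\cite{V2}, \cite[\S88]{EKM}, \cite{PSZ}), in the
convention of \cite{EKM}. Over an algebraic closure, $U(Y_{\max})$ has
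Poincar\'e polynomial $\prod_{j\in J(q)}(1+t^j)$. Every element of $J(q)$
has the form $n-i(q_K)$ for some $K$ with $q_K$ not hyperbolic. By
\eqref{witt}, both $J(q)$ and $J(q_E)$ are contained in $\{n-3,n-1,n\}$.
In particular $m(Y_{\max})\leq3n-4$.

We claim that $|J(q_E)|\geq2$. The rank $2^{|J(q_E)|}$ of the upper motive
is divisible by the $2$-part of the gcd of the degrees of closed points
\cite[\S2]{K2}. This gcd can be computed with separable points
\cite[\S9]{GLL}. Suppose that the claim fails. Over a $2$-special closure
of $E$, the form $q$ is then anisotropic, and becomes hyperbolic over a
separable quadratic extension. So it is the product of the norm form of
this extension and a bilinear form of dimension $r/2$ \cite[\S34]{EKM}. As
$r/2$ is odd, its discriminant is nontrivial, a contradiction.

Thus $m((Y_{\max})_E)\geq2n-4$. Since $n>3$, we have $3n-4<2(2n-4)+1$,
which gives the required inequality.

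\emph{Step 6: condition (iii) for ${}^2E_6$.} Let $L/F$ be the discriminant
extension of $q$, with norm form $n_L$, and put $B=X_\Delta(G)$. By (M1)
and the table, $Y$ is equivalent to $Q$, $B$, $\Spec L$ or $B_L$, all
viewed over $F$. For $Q$ we have \eqref{first}. For $\Spec L$ we have
$m(Y)=m(Y_E)=0$.

By the row $({}^1E_6,2)$, the Witt index of $q$ over any extension of $L$
is $0$ or $4$. So $q_L$ has trivial Clifford invariant. The Clifford
invariant of $q\perp-n_L$ is thus split by $L$. It therefore equals that of
$n_L\perp-b\,n_L$ for some $b\in F^\times$. Then the $10$-dimensional form
$q\perp-b\,n_L$ has trivial discriminant and Clifford invariant. By
Pfister's theorem (see \cite{T2} for arbitrary characteristic), it is Witt
equivalent to a form $\pi$ similar to a $3$-fold Pfister form.

It follows that $i(q_K)\geq3$ if and only if $\pi_K$ is hyperbolic. So $B$
is equivalent to the quadric of $\pi$. The form $\pi_{LE}$ is anisotropic.
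Otherwise the anisotropic form $q_E$ would be hyperbolic over $LE$. It
would then be the product of $n_L$ and a $4$-dimensional bilinear form, and
would have trivial discriminant. By Lemma~\ref{quadric} and (M1), we get
$m(Y)=m(Y_E)=3$ for $Y=B$ and for $Y=B_L$. This completes the verification
of (iii).
\end{proof}

\section{Type $D_4$ at the prime $2$}

We use the theorem of Merkurjev and Tignol \cite{MT}: the kernel of
$\Br(K)\to\Br(K(X_\Xi))$ is generated by the Tits classes of the
$*$-invariant weights in the span of the $\omega_i$ with $i\in\Xi$.

\begin{prop}\label{d4}
Let $p=2$. Let $G,G'$ be inner forms of the same quasi-split group of type
$D_4$, possibly trialitarian, with
$M(X_{\{2\}}(G))\simeq M(X_{\{2\}}(G'))$. Then there is an equivariant $f$
such that $f(\delta(G_K))=\delta(G'_K)$ for all $K/F$.
\end{prop}

\begin{proof}
Over a $2$-special field, the possible sets $\delta$ are $\emptyset$,
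$\{i\}$, $\{2\}$, $\{2,i\}$ and $\Delta$, where $i\in\{1,3,4\}$ is fixed by
the $*$-action \cite{T1,DG}. The counts \eqref{count} are $0,0,2,4$ and at
least $12$. So the vertex $2$ is circled for $G$ and $G'$ over the same
fields, and the two Borel varieties are equivalent over every extension
of $F$.

Let $L/F$ be the minimal Galois extension making the groups inner, with
group $\Gamma\subset S_3$. Let $a_i,a_i'\in\Br(L)$ be the Tits classes of
the three outer vertices. Each triple consists of $2$-torsion classes with
sum zero. By \cite{MT}, the two triples generate the same subgroup. So they
agree up to order, and we can choose $f$ with $a_i=a'_{f(i)}$.

We can take $f$ equivariant. Indeed, $\gamma(a_i)=a_{\gamma(i)}$ for
$\gamma\in\Gamma$, and likewise for $a_i'$. If the $a_i$ are distinct, $f$
is unique, hence equivariant. If they are all zero, any equivariant $f$
will do. Otherwise the triple is $(0,a,a)$ with $a\neq0$. Then $\Gamma$
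fixes the vertex with class $0$ in each diagram and acts faithfully on the
other two, so $f$ is again equivariant.

Identify the diagrams by $f$, and let $K/F$ be $2$-special. We may assume
that neither group is quasi-split over $K$. Let $i\in\delta(G_K)$ be an
outer vertex. It is $*$-fixed, and its Tits class for $G_K$ is zero.

Its Tits class for $G'_K$ is also zero. In inner type this follows from the
choice of $f$. In type ${}^2D_4$, the Tits class of the fixed outer vertex
generates the Brauer kernel of the Borel variety \cite{MT}, and these
kernels agree.

Thus $G_K$ and $G'_K$ are the groups of two $8$-dimensional quadratic
forms, whose quadrics are the varieties of type $\{i\}$. By
Proposition~\ref{forms}, $i\in\delta(G'_K)$. The reverse inclusion follows
by symmetry.
\end{proof}

\section{From Tits indexes to motives}

The following criterion goes back to De Clercq \cite{DC}. The treatments of
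outer types in \cite{DQ,DKQ} do not cover trialitarian groups at all
primes, so we include a proof.

\begin{prop}\label{index}
Let $G,G'$ be absolutely almost simple. Let $f$ be an equivariant
isomorphism of their diagrams with $f(\delta(G_K))=\delta(G'_K)$ for all
$K/F$. Then $G$ and $G'$ are motivic equivalent modulo $p$.
\end{prop}

\begin{proof}
The hypothesis is preserved by scalar extension. So it suffices to compare
$M=M(X_\Xi(G))$ and $M'=M(X_{f(\Xi)}(G'))$ for stable $\Xi$. Let $L/F$ be
the minimal Galois extension making the groups inner, with group
$\Gamma\subset S_3$. If $\Gamma$ is a $p$-group, then $M\simeq M'$ by
Lemma~\ref{cells} and (M3).

Suppose next that $\Gamma$ has a normal $p$-subgroup whose quotient
$C=\Gal(K/F)$ has prime order $\ell\neq p$. Then $M_K\simeq M'_K$ in
$\cC_K$. As $\ell$ is invertible in $\F_p$, morphisms over $F$ are the
$C$-invariant morphisms over $K$. So we need an equivariant isomorphism.

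The group $C$ permutes the isomorphism classes of indecomposable summands
of $M_K$. Choose a representative $V=U(Y)(i)$ of each class, taking
conjugate representatives in each free orbit. If the class of $V$ is fixed,
equip $V$ with a semilinear $C$-action as follows.
\begin{itemize}
\item[(1)] Suppose that $Y$ is geometrically irreducible. For a generator
$c$ of $C$, choose a $c$-semilinear automorphism $\varphi$ of $V$
preserving $\varepsilon$. By (M2), $\varphi^\ell$ is unipotent, so it has
order $p^a$ for some $a$. Let $c$ act by $\varphi^k$, where
$k\equiv1\pmod\ell$ and $p^a\mid k$.
\item[(2)] Otherwise $\Gamma=S_3$, $p=3$, and $Y$ is a flag variety of
$G_L$. This group has inner type $D_4$, so it splits over an extension of
degree prime to $3$. Hence $V\simeq M(\Spec F_1)_K(i)$ for a cubic
subfield $F_1\subset L$. We use the natural action.
\end{itemize}

By Maschke's theorem we can choose, compatibly with $C$, complements
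$S_V\subset\Hom(V,M_K)$ to the subspaces of morphisms that are not split
injections. By Krull--Schmidt, evaluation is an equivariant isomorphism
$\bigoplus_VS_V\otimes V\to M_K$. Define $S'_V$ in the same way for $M'$.
Then $\dim S_V=\dim S'_V$. It remains to show that $S_V\simeq S'_V$ as
$C$-modules for each fixed class.

Suppose not. Among the fixed $V=U(Y)(i)$ with $S_V\not\simeq S'_V$, choose
$Y$ minimal and then $i$ minimal. Put $F'=F(R_{K/F}Y)$ in case (1), where
$R_{K/F}$ is the Weil restriction, and $F'=F_1$ in case (2). Then
$K'=K\otimes_FF'$ is a field, Galois over $F'$ with group $C$. The
conjugates of $Y$ are equivalent to $Y$. So a $K$-variety is isotropic over
$K'$ if and only if $Y$ dominates it.

The Galois group permutes Schubert classes through the $*$-action. By
Lemma~\ref{cells} and the hypothesis, $\Phi_{K'}(M_K)$ and
$\Phi_{K'}(M'_K)$ are therefore isomorphic graded $C$-modules. Compare
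their parts of degree $i$ in the Grothendieck ring of $\F_p[C]$-modules.
The free orbits contribute equally to both. By the choice of $Y$ and $i$,
so do all fixed classes other than that of $V$. Hence
\[
([S_V]-[S'_V])\cdot[\Phi_{K'}(V)_i]=0 .
\]
In case (1), the last module is trivial of dimension one. In case (2), it
is the permutation module of a transposition on three letters. In both
cases its Brauer character vanishes nowhere. So $S_V\simeq S'_V$, a
contradiction.

The only remaining case is $\Gamma=S_3$ with $p\neq3$. Then
\[
\F_p^{\,2}\oplus\F_p[S_3]\simeq\F_p[S_3/C_2]^{2}\oplus\F_p[S_3/C_3].
\]
View this as an isomorphism of Artin motives, and tensor it with $M$ and
with $M'$. The terms with nontrivial permutation modules are
corestrictions from subfields of $L$ strictly larger than $F$. Over these
fields $M$ and $M'$ are isomorphic, by the previous cases. Krull--Schmidt
holds for corestrictions of motives of arbitrary flag varieties
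\cite[\S2]{K3}. It gives $M^{\oplus2}\simeq M'^{\oplus2}$, and then
$M\simeq M'$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that $M(X_\Theta(G))\simeq M(X_\Theta(G'))$. For exceptional types
and for type $D_4$, the theorem follows from Propositions~\ref{exc},
\ref{d4} and~\ref{index}. We go through the other types.

\emph{Types $B_n$, $C_n$ and $D_n$ $(n\geq5)$, with $p$ odd.} The groups
split over every $p$-special field, so Proposition~\ref{index} applies.

\emph{Type $B_n$, with $p=2$.} The count \eqref{count} is twice the Witt
index, so it determines $\delta$. Proposition~\ref{index} applies.

\emph{Type $A_n$, inner or with $p$ odd.} Over a $p$-special field, the
groups come from central simple algebras $A,A'$ of $p$-power index. The
variety $X_\Theta$ is isotropic over an extension exactly when the algebra
splits. So $A$ and $A'$ have the same splitting fields, and hence the same
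index. The Tits indexes agree, and Proposition~\ref{index} applies.

\emph{Types ${}^2A_n$ and $C_n$ $(n\geq3)$, with $p=2$.} Here
$\operatorname{char}F\neq2$, and the statement is the theorem of
\cite{DQZ}.

\emph{Type $D_n$ $(n\geq5)$, with $p=2$.} Here
$\operatorname{char}F\neq2$, and the groups come from algebras with
orthogonal involution $(A,\sigma)$ and $(A',\sigma')$. The only Schubert
class of dimension one on $X_{\{2\}}$ has weight
$\omega_1-\omega_2+\omega_3$. By Lemma~\ref{cells}, $t$ occurs in
$\tau_K(X_{\{2\}})$ exactly when $\{1,2,3\}\subset\delta$. Hence
$X_{\{1,2,3\}}(G)\approx X_{\{1,2,3\}}(G')$. By \cite{MT}, the Brauer
kernels of these varieties are generated by the $2$-torsion classes $[A]$
and $[A']$. So $[A]=[A']$.

If $A_K$ is not split, then $\tau_K(X_{\{1\}})=0$ for both groups. If $A_K$
is split, the two varieties $X_{\{1\}}$ are quadrics, and they have the
same Witt index by Proposition~\ref{forms}. By (M3),
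$M(X_{\{1\}}(G))\simeq M(X_{\{1\}}(G'))$. Since $X_{\{1\}}$ is critical
\cite{DQZ}, the groups are motivic equivalent. \qed

\begin{rem}
The highest short root cannot be replaced by the highest root. Take the
compact and the rank one real forms of $F_4$. Over any extension of
$\mathbb R$, and for either group, $X_{\{1\}}$ is isotropic modulo $2$
exactly when the real octonion division algebra splits. In that case the
group splits. By (M3), the two varieties $X_{\{1\}}$ have isomorphic
motives modulo $2$. But only one of the two varieties $X_{\{4\}}$ has a
real point.
\end{rem}

\begin{thebibliography}{DKQ}

\bibitem[BDQ]{BDQ} D. Barry, C. De Clercq, A. Qu\'eguiner-Mathieu,
\emph{Isotropy of symplectic involutions and motivic equivalence for groups
of type C}, arXiv:2610.25363.

\bibitem[BT]{BT} A. Borel, J. Tits, \emph{Groupes r\'eductifs}, Publ. Math.
IH\'ES 27 (1965).

\bibitem[Br]{Bro} P. Brosnan, \emph{On motivic decompositions arising from
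the method of Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005).

\bibitem[CGM]{CGM} V. Chernousov, S. Gille, A. Merkurjev, \emph{Motivic
decomposition of isotropic projective homogeneous varieties}, Duke Math. J.
126 (2005).

\bibitem[DC1]{DC} C. De Clercq, \emph{\'Equivalence motivique des groupes
alg\'ebriques semisimples}, arXiv:1507.04384.

\bibitem[DC2]{DC2} C. De Clercq, \emph{A going down theorem for Grothendieck
Chow motives}, arXiv:1001.0645.

\bibitem[DG]{DG} C. De Clercq, S. Garibaldi, \emph{On the Tits $p$-indexes
of semisimple algebraic groups}, arXiv:1511.02538.

\bibitem[DKQ]{DKQ} C. De Clercq, N. Karpenko, A. Qu\'eguiner-Mathieu,
\emph{A-upper motives of reductive groups}, arXiv:2403.11030.

\bibitem[DQ]{DQ} C. De Clercq, A. Qu\'eguiner-Mathieu, \emph{Higher Tate
traces of Chow motives}, arXiv:2302.12311.

\bibitem[DQZ]{DQZ} C. De Clercq, A. Qu\'eguiner-Mathieu, M. Zhykhovich,
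\emph{Critical varieties and motivic equivalence for algebras with
involution}, arXiv:1802.03857.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, \emph{The algebraic
and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.

\bibitem[GLL]{GLL} O. Gabber, Q. Liu, D. Lorenzini, \emph{The index of an
algebraic variety}, Invent. Math. 192 (2013).

\bibitem[K1]{K1} N. Karpenko, \emph{On the first Witt index of quadratic
forms}, Invent. Math. 153 (2003).

\bibitem[K2]{K2} N. Karpenko, \emph{Upper motives of algebraic groups and
incompressibility of Severi--Brauer varieties}, J. Reine Angew. Math. 677
(2013).

\bibitem[K3]{K3} N. Karpenko, \emph{Upper motives of outer algebraic
groups}, in: Quadratic forms, linear algebraic groups, and cohomology,
Springer, 2010; with an erratum on the author's web page.

\bibitem[K4]{K4} N. Karpenko, \emph{Hyperbolicity of orthogonal
involutions}, Doc. Math., Extra Volume Suslin (2010).

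\bibitem[MT]{MT} A. Merkurjev, J.-P. Tignol, \emph{The multipliers of
similitudes and the Brauer group of homogeneous varieties}, J. Reine Angew.
Math. 461 (1995).

\bibitem[PS]{PS} V. Petrov, N. Semenov, \emph{Hopf-theoretic approach to
motives of twisted flag varieties}, Compos. Math. 157 (2021).

\bibitem[PSZ]{PSZ} V. Petrov, N. Semenov, K. Zainoulline,
\emph{$J$-invariant of linear algebraic groups}, Ann. Sci. \'Ec. Norm.
Sup\'er. 41 (2008).

\bibitem[Pr]{Pr} E. Primozic, \emph{Motivic Steenrod operations in
characteristic $p$}, arXiv:1903.11185.

\bibitem[T1]{T1} J. Tits, \emph{Classification of algebraic semisimple
groups}, Proc. Sympos. Pure Math. 9 (1966).

\bibitem[T2]{T2} J. Tits, \emph{Strongly inner anisotropic forms of simple
algebraic groups}, J. Algebra 131 (1990).

\bibitem[V1]{V1} A. Vishik, \emph{Motives of quadrics with applications to
the theory of quadratic forms}, Lecture Notes in Math. 1835 (2004).

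\bibitem[V2]{V2} A. Vishik, \emph{On the Chow groups of quadratic
Grassmannians}, Doc. Math. 10 (2005).

\end{thebibliography}

\end{document}
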